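# Analytic limit law and a pointwise functional central limit theorem for interacting reinforced random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crimaldi, Dai Pra, Louis and Minelli proved that the common limit $Z$ of mean-field interacting reinforced random walks has no atoms in $(0,1)$, and that the fluctuations around $Z$ converge to a mixture of Brownian motions. We strengthen both statements, on every irreducible network and for a larger class of step sizes. On $(0,1)$ the law of $Z$ has a strictly positive, real-analytic density. A local limit theorem holds for all derivatives, with a rate in total variation. The functional central limit theorem holds conditionally on $Z=z$, for every $z\in(0,1)$. For step sizes of order $n^{-\gamma}$, $0<\gamma\le1$, the remaining event $\{Z\in\{0,1\}\}$ coincides almost surely with fixation.

## 1. Introduction

### 1.1 The model

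Let $N\ge1$. Let $W$ be an irreducible $N\times N$ stochastic matrix (rows sum to one) with stationary probability vector $v$, and let $r_n\in[0,1)$. Starting from $X_0\in[0,1]^N$, put
$$X_{n+1}=(1-r_n)X_n+r_nI_{n+1}.$$
Given $\mathcal F_n=\sigma(X_0,I_1,\dots,I_n)$, the coordinates $I_{n+1}(i)$ are independent Bernoulli variables with means $(WX_n)(i)$.

The process $M_n=v\cdot X_n$ is a bounded martingale, and $Z$ denotes its limit. We always assume $\mathbb P(0<M_0<1)>0$. Write
$$\delta_n=\sum_{k\ge n}r_k^2,\qquad \Pi_n=\prod_{k<n}(1-r_k),\qquad \sigma^2(z)=z(1-z)\sum_i v_i^2 .$$

The random-limit model of [6], the case $\rho=1$ there, is $W=(1-\alpha)\mathrm{Id}+\frac{\alpha}{N}\mathbf 1\mathbf 1^{\top}$ with $\alpha>0$. In that case $M_n$ is the average of the walks and $\sigma^2(z)=z(1-z)/N$.

### 1.2 Previous results

The main fluctuation theorem of [6], Theorem 2.5 in the arXiv numbering, concerns this mean-field model with $r_n\sim c_*n^{-\gamma}$ and $\frac12<\gamma\le1$. It states that $\mathbb P(0<Z<1)>0$, that $Z$ has no atoms in $(0,1)$, and that, with $\beta=2\gamma-1$,
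$$\big(t^{\beta}n^{\beta/2}(M_{\lfloor nt\rfloor}-Z)\big)_{t\ge0}\ \Longrightarrow\ \big(B(c_*^2\beta^{-1}\sigma^2(Z)\,t^\beta)\big)_{t\ge0}. \tag{1.1}$$
Here $B$ is a Brownian motion independent of $Z$. The absence of atoms goes back to Pemantle [12] for $N=1$, and to [7] for interacting Pólya urns.

Aletti, Crimaldi and Ghiglietti [1] extended the absence of atoms and the stable central limit theorem to irreducible diagonalizable $W$. Yang, Jiang, Hu and Bai [16] extended both to non-diagonalizable and hierarchical networks. Both papers assume $r_n\sim c_*n^{-\gamma}$. By [2], $X_n\to Z\mathbf 1$ almost surely whenever $\sum r_n(1-r_n)=\infty$.

Densities are known for special urns with constant reinforcement. The classical Pólya urn has a Beta limit. Absolute continuity is known for urns with multiple drawings ([5]; see also [4]), which are close to the case $\alpha=1$, $r_n=1/(n+\text{const})$. I know of no absolute continuity result for general step sizes or networks.

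For the endpoints, [3] proves the following in the synchronizing regime, given $0<M_0<1$. The probability of $\{Z\in\{0,1\}\}$ is

- zero if $r_n=O\big(e^{-\sum_{k\le n}r_k}\sum_{k\le n}r_k\big)$;
- positive if $\sum\Pi_n<\infty$;
- one if $\sum r_n^2=\infty$.

Sidorova [14] proved related criteria for $N=1$. She left open whether $Z\in\{0,1\}$ can occur without fixation, that is, without $I_n$ being eventually constant.

### 1.3 New results

Our hypothesis is that, for some constant $H$,
$$0<\delta_n<\infty\quad\text{and}\quad r_n\le H\delta_n\qquad\text{for all }n. \tag{H}$$
It holds if $r_n\asymp n^{-\gamma}$ with $\frac12<\gamma\le1$, where $\asymp$ means that the ratio is eventually bounded away from $0$ and $\infty$. It also holds for $r_n\asymp n^{-1/2}/\log n$. It requires neither monotonicity nor regular variation.

Let $\mathbb P_{n,x}$ be the law of the process started at time $n$ from $x$.

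**Theorem A (the limit law).** *Assume (H). On $(0,1)$, the law of $Z$ has a real-analytic density $f$, and $f(z)>0$ for every $z\in(0,1)$. Under each $\mathbb P_{n,x}$, the law of $Z$ also has a real-analytic density $f_{n,x}$ on $(0,1)$.*

Let $A_m=(1-r_m)\mathrm{Id}+r_mW$. Under $\mathbb P_{n,x}$ the mean of $X_m$ is $x_m=A_{m-1}\cdots A_nx$. Put
$$V(p)=\sum_iv_i^2p_i(1-p_i),\qquad \tau_n(x)=\sum_{m\ge n}r_m^2V(Wx_m).$$
Let $g_a$ be the centred Gaussian density of variance $a$.

**Theorem B (local limit theorem).** *Assume (H). Let $J\subset(0,1)$ be compact and $j\ge0$. There is $C$ such that, for all $n$, all $x$ with $v\cdot x\in J$, and all $z\in J$,*
$$\big|f^{(j)}_{n,x}(z)-g^{(j)}_{\tau_n(x)}(z-v\cdot x)\big|\le C\,\delta_n^{-j/2}\,e^{-|z-v\cdot x|/\sqrt{\delta_n}}, \tag{1.2}$$
$$d_{TV}\big(\mathbb P_{n,x}(Z\in\cdot),\ \mathcal N(v\cdot x,\tau_n(x))\big)\le C\sqrt{\delta_n}. \tag{1.3}$$

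Together with (2.3) below and $X_n\to Z\mathbf 1$, this gives the following. Almost surely on $\{0<Z<1\}$, the conditional law of $(Z-M_n)/\sqrt{\delta_n}$ given $\mathcal F_n$ converges to $\mathcal N(0,\sigma^2(Z))$ in total variation.

For $u>0$ let $k(u)=\min\{k:\delta_k\le u\}$. Define the fluctuation process
$$\Xi_\varepsilon(s)=\varepsilon^{-1/2}\big(M_{k(\varepsilon s)}-Z\big)\quad(s>0),\qquad \Xi_\varepsilon(0)=0 .$$

**Theorem C (functional limit given $Z=z$).** *Assume (H). There is a unique version $(\mathbb P^z)_{0<z<1}$ of the conditional law of the process given $Z=z$ such that $z\mapsto\mathbb P^z(E)$ is continuous for all $E\in\bigcup_n\mathcal F_n$. It satisfies $\mathbb P^z(Z=z)=1$ for every $z$.*

1. *If $\varepsilon\to0$ and $z_\varepsilon\to z\in(0,1)$, then under $\mathbb P^{z_\varepsilon}$ we have $\Xi_\varepsilon\Rightarrow\sigma(z)B$ in $D[0,\infty)$.*
2. *If $r_n\sim c_*n^{-\gamma}$ with $\frac12<\gamma\le1$, then (1.1) holds under $\mathbb P^z$ for every $z\in(0,1)$. On $\{Z\in\{0,1\}\}$, the left side of (1.1) tends to zero locally uniformly, almost surely.*

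Integrating part 2 over $z$ gives (1.1). Thus Theorems A and C contain Theorem 2.5 of [6].

Stable convergence permits conditioning only on events of positive probability, whereas Theorem C conditions on each value of $Z$. For example, the confidence intervals $M_n\pm q\,\sigma(M_n)\sqrt{\delta_n}$ have their nominal asymptotic coverage given $Z=z$, uniformly for $z$ in compact subsets of $(0,1)$.

**Theorem D (the endpoints).** *Suppose $r_n\asymp n^{-\gamma}$ with $0<\gamma\le1$. For $b\in\{0,1\}$, almost surely*
$$\{Z=b\}=\{I_n=b\mathbf 1\text{ for all large }n\}.$$
*Moreover, $\mathbb P(Z=b\mid 0<M_0<1)>0$ if and only if $\sum_n\Pi_n<\infty$.*

So on $\{Z\in\{0,1\}\}$ the vector $(X_n-Z\mathbf 1)/\Pi_n$ is eventually constant. For these step sizes, Theorem D answers the question in [14] and closes the gap between the criteria of [3].

Combined with [3, 12], it also gives almost sure fixation for all $N$ and all $\gamma\le\frac12$. Proposition 2.2 of [6] requires $N=1$ and does not cover $\gamma=\frac12$ with $c_*<1$. Related identities for other reinforcement rules appear in [10, 13].

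**Method.** The main step is a Gaussian bound on the characteristic function of $Z$ up to frequencies of order $1/\delta_n$, far beyond the central limit scale $\delta_n^{-1/2}$. It comes from a truncated hierarchy of oscillatory moments.

Restarting a process at a frequency-dependent time is an idea used by Fournier and Printems [9]. Gaussian localization as a test for analyticity comes from the Fourier–Bros–Iagolnitzer transform [15]. The measures $\mathbb P^z$ are Doob transforms. The proofs of Theorems A–D use only standard martingale theory, Fourier analysis and complex analysis.

## 2. Preliminaries

Assume (H) in Sections 2–6. Constants $c,C>0$ may depend on the model and on fixed parameters such as $J$, but not on $n$ or $x$. We write $\operatorname{osc}(x)=\max_ix(i)-\min_ix(i)$.

**Step sizes.** By (H), $\delta_{n+1}\ge(1-Hr_n)\delta_n$. Since $r_n\to0$, it follows that $\delta_{n+1}/\delta_n\to1$ and
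$$\delta_m\ge c\,\delta_n\exp\Big(-2H\sum_{k=n}^{m-1}r_k\Big)\qquad(m\ge n). \tag{2.1}$$
In particular $\sum r_n=\infty$, $\delta_{n+1}\ge c\delta_n$, and $\delta_{k(u)}\sim u$ as $u\to0$.

**The mean path.** The subspace $\{y:v\cdot y=0\}$ is invariant under $W$. By irreducibility, all eigenvalues of $W-\mathrm{Id}$ on it have negative real part. On this subspace the norm $\|y\|_*^2=\int_0^\infty|e^{t(W-\mathrm{Id})}y|^2dt$ satisfies
$$\|A_ky\|_*^2\le(1-cr_k+Cr_k^2)\|y\|_*^2.$$
Applying this to $x-(v\cdot x)\mathbf 1$ gives
$$\operatorname{osc}(x_m)\le C\exp\Big(-c\sum_{k=n}^{m-1}r_k\Big). \tag{2.2}$$

Stochastic matrices do not increase $\operatorname{osc}$. Also $|V(p)-\sigma^2(v\cdot p)|\le\operatorname{osc}(p)$ and $v\cdot Wx_m=v\cdot x$. Hence
$$|\tau_n(x)/\delta_n-\sigma^2(v\cdot x)|\le\operatorname{osc}(x). \tag{2.3}$$

For compact $J\subset(0,1)$ we have
$$c\delta_n\le\tau_n(x)\le\delta_n/4\qquad(v\cdot x\in J). \tag{2.4}$$
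The upper bound holds because $V\le\frac14$. For the lower bound, (2.2) gives $V(Wx_m)\ge\frac12\min_J\sigma^2$ once $\sum_{k=n}^{m-1}r_k$ exceeds a suitable constant. At the first such $m$, (2.1) gives $\delta_m\ge c\delta_n$.

**Concentration.** Under $\mathbb P_{n,x}$ put $D_m=X_m-x_m$ and $\zeta_{m+1}=I_{m+1}-WX_m$. Then
$$D_n=0,\qquad D_{m+1}=A_mD_m+r_m\zeta_{m+1},\qquad M_{m+1}=M_m+r_m\,v\cdot\zeta_{m+1}.$$
For fixed $m$, each coordinate of $D_m$ is a sum of martingale differences bounded by $r_n,\dots,r_{m-1}$. The Azuma–Hoeffding inequality gives
$$\mathbb P_{n,x}(\|D_m\|_\infty>y)\le2Ne^{-y^2/(2\delta_n)},\qquad \mathbb P_{n,x}\Big(\sup_{m\ge n}|M_m-M_n|>y\Big)\le2e^{-y^2/(2\delta_n)}. \tag{2.5}$$

Consequently, for each fixed $\eta>0$,
$$\mathbb P(\operatorname{osc}(X_m)>\eta)\le Ce^{-c/\delta_m}. \tag{2.6}$$
Indeed, choose $T$ so that (2.2) is at most $\eta/2$ when the sum is at least $T$. For large $m$, restart at the last $n$ with $\sum_{k=n}^{m-1}r_k\ge T$. Then $\delta_n\le C\delta_m$ by (2.1), and (2.5) applies.

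**Leaving the boundary.** Whenever infinitely many $r_n$ are positive,
$$\mathbb P\big(0<M_0<1,\ X_n\in(0,1)^N\text{ for all large }n\big)>0. \tag{2.7}$$
Since $r_n<1$, a positive coordinate stays positive, and a coordinate below $1$ stays below $1$. If some but not all coordinates vanish, irreducibility gives an $i$ with $X_n(i)=0<(WX_n)(i)$. With positive probability this coordinate becomes positive at the next nonzero step. The same argument applies at $1$, and finitely many repetitions prove (2.7).

## 3. The Fourier estimate

**Proposition 1.** *For compact $J\subset(0,1)$ there are $\theta,c,C>0$ with the following property. If $v\cdot x\in J$ and $\xi\in\mathbb C$ satisfies $|\xi|\le\theta/\delta_n$ and $|\operatorname{Im}\xi|\le\delta_n^{-1/2}$, then*
$$\Big|\mathbb E_{n,x}e^{\mathrm i\xi(Z-v\cdot x)}-e^{-\xi^2\tau_n(x)/2}\Big|\le C\sqrt{\delta_n}\;e^{-c|\xi|^2\delta_n}. \tag{3.1}$$
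*In particular, for real $|\xi|\le\theta/\delta_n$,*
$$|\mathbb E_{n,x}e^{\mathrm i\xi Z}|\le Ce^{-c\xi^2\delta_n}. \tag{3.2}$$

**Proof.** Write $\mathbb E=\mathbb E_{n,x}$ and $\delta=\delta_n$. For $m\ge n$ put
$$\Lambda=|\xi|^2\delta,\quad t_m=\xi r_m,\quad p_m=Wx_m,\quad d_m=e^{-t_m^2V(p_m)/2},\quad Y_m=M_m-v\cdot x.$$
Take $\theta=L^{-2}$, where the constant $L\ge\max(4,H)$ is fixed below. Then
$$\sum_{m\ge n}|t_m|^2=\Lambda,\qquad |t_m|\le H|\xi|\delta\le1/L.$$

We have $|d_m|\ge\frac12$. Since $-\operatorname{Re}\xi^2\le1/\delta$, every product of distinct factors $|d_m|$ is at most $2$. By (2.4) and the identity $\operatorname{Re}\xi^2=|\xi|^2-2(\operatorname{Im}\xi)^2$,
$$\prod_{m\ge n}|d_m|\le2e^{-c_0\Lambda}, \tag{3.3}$$
with $c_0\in(0,\frac18]$ independent of $L$.

Define the oscillatory moments
$$a_k(m)=\max_{i_1,\dots,i_k}\big|\mathbb E\big[e^{\mathrm i\xi Y_m}D_m(i_1)\cdots D_m(i_k)\big]\big|\qquad(k\ge0).$$
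By multilinearity, $a_k(m)$ remains an upper bound when the factors are replaced by convex combinations of coordinates of $D_m$. This applies to the coordinates of $A_mD_m$ and of $WD_m$.

By (2.5), $\mathbb Ee^{2|Y_m|/\sqrt\delta}\le C$ and $\mathbb E\|D_m\|_\infty^{2K}\le2N(2K\delta)^K$ for integers $K\ge1$. Since $\|D_m\|_\infty\le1$, Cauchy–Schwarz gives
$$a_0(m)\le C_1,\qquad a_k(m)\le\big(C_1\sqrt{K\delta}\big)^K\quad(k\ge K\ge1), \tag{3.4}$$
where $C_1$ depends only on $N$.

*Step 1: an exact recursion.* For $\omega\in\{0,1\}^N$ let $b_\omega(p)=\prod_ip_i^{\omega_i}(1-p_i)^{1-\omega_i}$. Fix $m$ and $i_1,\dots,i_k$. For $S\subset\{1,\dots,k\}$ define the entire function of $q\in\mathbb C^N$
$$G_S(q)=\sum_\omega b_\omega(p_m+q)\,e^{\mathrm it_m v\cdot(\omega-p_m-q)}\prod_{j\in S}(\omega-p_m-q)(i_j).$$
Expanding $D_{m+1}=A_mD_m+r_m\zeta_{m+1}$ and conditioning on $\mathcal F_m$ gives
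$$\mathbb E\Big[e^{\mathrm i\xi Y_{m+1}}\prod_{j=1}^kD_{m+1}(i_j)\Big]=\sum_Sr_m^{|S|}\,\mathbb E\Big[e^{\mathrm i\xi Y_m}G_S(WD_m)\prod_{j\notin S}(A_mD_m)(i_j)\Big]. \tag{3.5}$$

Let $\|G\|$ be the sum of the absolute values of the Taylor coefficients of $G$ at $0$. This norm is submultiplicative. We have $\sum_\omega\|b_\omega(p_m+\cdot)\|\le3^N$. Each of the affine functions $(\omega-p_m-q)(i)$ and $v\cdot(\omega-p_m-q)$ has norm at most $2$.

The polynomial identities $\sum_\omega b_\omega(p)=1$ and $\sum_\omega b_\omega(p)(\omega-p)=0$ cancel the lowest terms in the expansion of the exponential. With $C_0=3^Ne^2$, we obtain
$$\|G_\emptyset-1\|\le C_0|t_m|^2,\qquad \|G_S\|\le2C_0|t_m|\ \text{ if }|S|=1,\qquad \|G_S\|\le2^{|S|}C_0\ \text{ for all }S. \tag{3.6}$$

Finally, $G_\emptyset(0)$ is the characteristic function at $t_m$ of a centred variable bounded by $1$, with variance $V(p_m)$. Taylor's formula gives
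$$|G_\emptyset(0)-d_m|\le|t_m|^3. \tag{3.7}$$

*Step 2: closing the hierarchy when $\Lambda\ge1$.* Put
$$K=\lceil\Lambda\rceil\le2\Lambda,\qquad R=L|\xi|\delta=L\sqrt{\Lambda\delta}\le1/L,\qquad Q_m=\max_{0\le k\le K}R^{-k}a_k(m).$$
Require $L\ge e\sqrt2\,C_1$, so that $C_1\sqrt{K\delta}\le R/e$. Then (3.4) gives
$$a_k(m)\le R^kQ_m+R^Ke^{-\Lambda}\qquad\text{for all }k\ge0. \tag{3.8}$$

Let $k\le K$, divide (3.5) by $R^k$, and expand each $G_S$ in monomials. The expansions converge absolutely because $\|WD_m\|_\infty\le1$. A monomial of degree $\ell$ contributes at most the modulus of its coefficient times
$$R^{-k}r_m^{|S|}a_{k-|S|+\ell}(m)\le(r_m/R)^{|S|}\big(R^\ell Q_m+e^{-\Lambda}\big).$$

We separate three kinds of terms.

- The constant term of $G_\emptyset$ multiplies a moment of order $k\le K$. It contributes at most $(|d_m|+|t_m|^3)Q_m$.
- The other terms of $G_\emptyset$ contribute at most $C_0|t_m|^2(RQ_m+e^{-\Lambda})$.
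- For the nonempty sets, put $y=2Kr_m/R\le4|t_m|/L\le1$. By (3.6),
$$\sum_{S\ne\emptyset}(r_m/R)^{|S|}\|G_S\|\le C_0\Big(|t_m|y+\sum_{s\ge2}\frac{y^s}{s!}\Big)\le\frac{8C_0}{L}|t_m|^2.$$
These sets contribute at most this quantity times $Q_m+e^{-\Lambda}$.

Adding the three bounds and using $|d_m|\ge\frac12$, we get
$$Q_{m+1}\le|d_m|\,e^{\kappa|t_m|^2}Q_m+3C_0|t_m|^2e^{-\Lambda},\qquad\kappa=20C_0/L.$$
Now fix $L$ so large that also $\kappa\le c_0/2$. Since $Q_n=1$, iteration gives
$$Q_m\le e^{c_0\Lambda/2}\Big(\prod_{l=n}^{m-1}|d_l|+6C_0\Lambda e^{-\Lambda}\Big). \tag{3.9}$$

*Step 3: comparison with the Gaussian.* Let $\varphi_m=\mathbb Ee^{\mathrm i\xi Y_m}$. The case $k=0$ of (3.5) gives $\varphi_{m+1}=d_m\varphi_m+h_m$, where
$$|h_m|\le|t_m|^3a_0(m)+C_0|t_m|^2\sup_{k\ge1}a_k(m).$$
Since $\varphi_n=1$, the left side of (3.1) is at most $\sum_{m\ge n}|h_m|\prod_{l>m}|d_l|$.

If $\Lambda<1$, then $|t_m|\le H\sqrt\delta$. By (3.4) with $K=1$, the sum is at most $C\sqrt\delta$, as required.

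If $\Lambda\ge1$, then $|t_m|\le R$, and (3.8) gives $|h_m|\le C|t_m|^2R(Q_m+e^{-\Lambda})$. By (3.9), (3.3) and $|d_m|\ge\frac12$, the sum is at most
$$CR\Lambda\,e^{c_0\Lambda/2}\big(e^{-c_0\Lambda}+\Lambda e^{-\Lambda}\big)\le C\sqrt\delta\,e^{-c_0\Lambda/4}.$$
This proves (3.1). The bound (3.2) follows from it and (2.4). ∎

## 4. Analyticity

The law of $Z$ may have atoms at $0$ and $1$, so Fourier inversion must be localized. For $\lambda>0$ and $w\in\mathbb C$ put
$$\psi_\lambda(w)=\frac{\sin\lambda w}{\pi w}\,e^{-\lambda w^2/2}=\frac1{2\pi}\int_{\mathbb R}\chi_\lambda(\xi)e^{\mathrm i\xi w}\,d\xi,\qquad\chi_\lambda=1_{[-\lambda,\lambda]}*g_\lambda.$$
Then $0\le\chi_\lambda\le1$. Gaussian tail bounds give
$$1-\chi_\lambda(\xi)\le2e^{-\lambda/8}\quad(|\xi|\le\lambda/2),\qquad \chi_\lambda(\xi)\le e^{-|\xi|/4}\quad(|\xi|\ge2\lambda). \tag{4.1}$$
For real $a,b$ we also have
$$|\psi_\lambda(a+\mathrm ib)|\le\lambda\exp\big(\lambda(|b|+b^2/2-a^2/2)\big). \tag{4.2}$$

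Fix $\eta\in(0,\frac16)$, and take $\theta$ from Proposition 1 for the interval $[\eta,1-\eta]$. Set
$$\lambda_n=\frac{\theta}{4\delta_n},\qquad U=\{z\in\mathbb C:\ 2\eta\le\operatorname{Re}z\le1-2\eta,\ |\operatorname{Im}z|\le\varrho\}.$$

**Lemma 2.** *If $\varrho\in(0,1]$ is small enough, then for all $n$, $x\in[0,1]^N$, $\lambda\ge\lambda_n$ and $z\in U$,*
$$\big|\mathbb E_{n,x}(\psi_{2\lambda}-\psi_\lambda)(Z-z)\big|\le Ce^{-c\lambda}.$$
*If $v\cdot x\notin[\eta,1-\eta]$, then also $|\mathbb E_{n,x}\psi_{\lambda_n}(Z-z)|\le Ce^{-c/\delta_n}$.*

**Proof.** Let $m\ge n$ be the first index with $\delta_m\le\theta/(4\lambda)$. Then $\delta_m\ge c/\lambda$, because $\lambda\ge\lambda_n$ and $\delta_{k+1}\ge c\delta_k$. By the Markov property, it suffices to bound the expectation under $\mathbb P_{m,y}$, uniformly in $y$.

Suppose first that $v\cdot y\notin[\eta,1-\eta]$. By (2.5), $|Z-\operatorname{Re}z|\ge\eta/2$ outside an event of probability at most $2e^{-\eta^2/(8\delta_m)}$. For $\mu\in\{\lambda,2\lambda\}$, (4.2) therefore gives
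$$\mathbb E_{m,y}|\psi_\mu(Z-z)|\le2\lambda e^{3\varrho\lambda}\big(e^{-\eta^2\lambda/8}+2e^{-\eta^2\lambda/(2\theta)}\big).$$
For small $\varrho$ this is at most $Ce^{-c\lambda}$. Taking $\lambda=\lambda_n$ and $m=n$ also proves the last assertion.

Suppose next that $v\cdot y\in[\eta,1-\eta]$. The modulus of the expectation is at most
$$\int_{\mathbb R}|\chi_{2\lambda}(\xi)-\chi_\lambda(\xi)|\;|\mathbb E_{m,y}e^{\mathrm i\xi Z}|\;e^{\varrho|\xi|}\,d\xi .$$
We split the integral into three ranges.

- On $|\xi|\le\lambda/2$, the first factor is at most $2e^{-\lambda/8}$.
- On $\lambda/2\le|\xi|\le4\lambda$, we have $|\xi|\le\theta/\delta_m$. By (3.2), the second factor is at most $Ce^{-c\lambda^2\delta_m}\le Ce^{-c'\lambda}$.
- On $|\xi|\ge4\lambda$, the first factor is at most $e^{-|\xi|/4}$.

These bounds do not involve $\varrho$. Hence the integral is at most $Ce^{-c\lambda}$ when $\varrho$ is small. ∎

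By Lemma 2, the entire functions $z\mapsto\mathbb E_{n,x}\psi_{2^j\lambda_n}(Z-z)$ converge uniformly on $U$ as $j\to\infty$. Call the limit $f_{n,x}$. It is holomorphic inside $U$ and Borel in $x$. For fixed $n$ it is bounded in $(x,z)$. Moreover,
$$\big|f_{n,x}(z)-\mathbb E_{n,x}\psi_{\lambda_n}(Z-z)\big|\le Ce^{-c/\delta_n}\qquad(z\in U). \tag{4.3}$$

Let $h\in C_c^\infty((2\eta,1-2\eta))$. Since $\chi_\lambda\to1$ pointwise and boundedly, and $\hat h\in L^1$, we have $h*\psi_\lambda\to h$ uniformly. Therefore $\mathbb E_{n,x}h(Z)=\int hf_{n,x}$. As $\eta$ is arbitrary, $Z$ has a real-analytic density $f_{n,x}$ on $(0,1)$ under $\mathbb P_{n,x}$.

By the uniform bound on $U$, the density $f=\mathbb Ef_{0,X_0}$ is also real analytic. The Markov property and continuity give, for every $z\in(0,1)$ and $m\ge n$,
$$f(z)=\mathbb Ef_{n,X_n}(z),\qquad f_{n,x}(z)=\mathbb E_{n,x}f_{m,X_m}(z). \tag{4.4}$$
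This proves Theorem A except for positivity.

## 5. The local limit theorem and positivity

**Proof of Theorem B.** Choose $\eta$ with $J\subset[3\eta,1-3\eta]$. Write $\delta=\delta_n$, $\lambda=\lambda_n$, $\tau=\tau_n(x)$ and $w=z-v\cdot x$. We claim that
$$|f_{n,x}(z)-g_\tau(w)|\le Ce^{-|\operatorname{Re}w|/\sqrt\delta}\qquad(z\in U,\ |\operatorname{Im}z|\le\sqrt\delta). \tag{5.1}$$
For $n$ in a bounded range, this follows from boundedness and (2.4). So let $n$ be large.

Let $\Delta(\xi)$ be the entire function inside the absolute value in (3.1). Use (4.3), and apply the three-range estimate of Lemma 2 to $\chi_\lambda-1_{[-\lambda/2,\lambda/2]}$. Together with (2.4) for the Gaussian tail, this gives
$$f_{n,x}(z)-g_\tau(w)=\frac1{2\pi}\int_{-\lambda/2}^{\lambda/2}\Delta(\xi)e^{-\mathrm i\xi w}\,d\xi+O(e^{-c/\delta}).$$

Shift the segment to the line $\operatorname{Im}\xi=-\operatorname{sign}(\operatorname{Re}w)\,\delta^{-1/2}$. For large $n$ the whole contour lies in the range of Proposition 1. The vertical sides contribute $O(e^{-c/\delta})$. The horizontal side contributes at most
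$$C\sqrt\delta\,e^{-|\operatorname{Re}w|/\sqrt\delta}\int_{\mathbb R}e^{-cu^2\delta+|u|\sqrt\delta}\,du\le Ce^{-|\operatorname{Re}w|/\sqrt\delta}.$$
Since $|\operatorname{Re}w|\le1$, this bound absorbs the terms $O(e^{-c/\delta})$. This proves (5.1).

Cauchy's estimate on discs of radius $\frac12\min(\varrho,\eta,\sqrt\delta)$ now gives (1.2).

For (1.3), integrate (1.2) with $j=0$ over a compact subinterval of $(0,1)$ containing $J$ in its interior. By (2.4) and (2.5), both laws put mass $O(e^{-c/\delta})$ outside that interval. ∎

We record two consequences. Uniformly for $z$ in a compact set $J\subset(0,1)$,
$$f_{n,x}(z)\le C\delta_n^{-1/2}e^{-|z-v\cdot x|/\sqrt{\delta_n}}\qquad\text{for all }n\text{ and all }x\in[0,1]^N, \tag{5.2}$$
$$f_{n,x}(z)\ge c\,\delta_n^{-1/2}\qquad\text{if }|z-v\cdot x|\le\sqrt{\delta_n}\text{ and }n\ge n_0(J). \tag{5.3}$$
When $v\cdot x\in[\eta,1-\eta]$, both follow from (2.4) and Theorem B applied to that interval. Otherwise (5.2) follows from (4.3) and the last assertion of Lemma 2.

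**Positivity in Theorem A.** Fix $z\in(0,1)$. By (2.7), choose $l\ge n_0(\{z\})$ with $\mathbb P(X_l\in(0,1)^N)>0$ and $H\sqrt{\delta_l}\le1$.

From any $x\in(0,1)^N$, every finite sequence of outcomes has positive probability. Choose the outcome $\mathbf 1$ repeatedly if $v\cdot x<z$, and $\mathbf 0$ repeatedly otherwise. Since $\sum r_n=\infty$, the martingale reaches or crosses $z$ at some step $n\to n+1$. At that step,
$$|M_n-z|\le r_n\le H\delta_n\le\sqrt{\delta_n}.$$
By (5.3) and (4.4), $f_{l,x}(z)>0$. Hence $f(z)=\mathbb Ef_{l,X_l}(z)>0$. ∎

Finally, (4.4), (5.3) and the local boundedness of $f$ give
$$\mathbb P\big(|M_n-z|\le\sqrt{\delta_n}\big)\le C\sqrt{\delta_n}\qquad(z\in J). \tag{5.4}$$
Cover a compact neighbourhood of $J$ by intervals of length $\sqrt{\delta_n}$ and sum this bound. For each $\kappa>0$ we obtain
$$\mathbb E\,e^{-\kappa|M_n-z|/\sqrt{\delta_n}}\le C_\kappa\sqrt{\delta_n}\qquad(z\in J). \tag{5.5}$$
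Values of $M_n$ outside the neighbourhood contribute at most $e^{-c/\sqrt{\delta_n}}$.

## 6. Proof of Theorem C

### 6.1 The conditional laws

Work on the canonical space of $(X_0,I_1,I_2,\dots)$. By (4.4), $f_{n,X_n}(z)/f(z)$ is a nonnegative martingale of mean one. Kolmogorov's extension theorem gives a probability $\mathbb P^z$ with
$$\frac{d\mathbb P^z}{d\mathbb P}\Big|_{\mathcal F_n}=\frac{f_{n,X_n}(z)}{f(z)}.$$
For $E\in\mathcal F_n$ and Borel $A\subset(0,1)$, the Markov property gives
$$\mathbb P(E,\ Z\in A)=\int_A\mathbb P^z(E)f(z)\,dz.$$
So $(\mathbb P^z)$ is a version of the conditional law. The map $z\mapsto\mathbb P^z(E)$ is continuous by dominated convergence. Since $f>0$, continuity determines the version uniquely.

We next prove that, uniformly for $z$ in compact subsets of $(0,1)$,
$$\mathbb E^z\sup_{k\ge n}|M_k-z|\le C\sqrt{\delta_n}. \tag{6.1}$$
Let $l\le m$ with $\delta_m\ge c\delta_l$, and put
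$$\Gamma=\frac{|M_l-z|}{\sqrt{\delta_l}},\qquad T=\max_{l\le k\le m}\frac{|M_k-M_l|}{\sqrt{\delta_l}}.$$
By (5.2) and (2.5),
$$f_{m,X_m}(z)\le C\delta_l^{-1/2}e^{T-\Gamma},\qquad \sup_x\mathbb E_{l,x}e^{2T}\le C. \tag{6.2}$$
Therefore, by (5.5),
$$\mathbb E^z(\Gamma+T)\le C\delta_l^{-1/2}\,\mathbb E\big[(\Gamma+T)e^{T-\Gamma}\big]\le C\delta_l^{-1/2}\,\mathbb Ee^{-\Gamma/2}\le C.$$
Apply this on the blocks with endpoints $l_0=n$ and $l_{j+1}=k(\delta_{l_j}/2)$. Since $\delta_{l_j}\le2^{-j}\delta_n$, summing over $j$ gives (6.1). In particular, $M_n\to z$ almost surely under $\mathbb P^z$.

### 6.2 An averaging lemma

Fix a sequence $\varepsilon\to0$ with $z_\varepsilon\to z\in(0,1)$. Write
$$\sigma=\sigma(z),\qquad l=k(\varepsilon),\qquad y_\varepsilon(x)=\frac{v\cdot x-z_\varepsilon}{\sqrt\varepsilon}.$$
Call a sequence $(x^\varepsilon)$ *admissible with limit $y$* if $\operatorname{osc}(x^\varepsilon)\to0$ and $y_\varepsilon(x^\varepsilon)\to y\in\mathbb R$.

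**Lemma 3.** *Let $\Psi_\varepsilon$ be Borel functions with $|\Psi_\varepsilon(x)|\le Ce^{-|y_\varepsilon(x)|}$. Suppose that $\Psi_\varepsilon(x^\varepsilon)\to\Psi(y)$ along every admissible sequence with limit $y$, where $\Psi$ is continuous. Then*
$$\varepsilon^{-1/2}\,\mathbb E\Psi_\varepsilon(X_l)\to f(z)\int_{\mathbb R}\Psi(y)\,dy.$$

**Proof.** Let $\nu_\varepsilon=\varepsilon^{-1/2}\,\mathbb P(y_\varepsilon(X_l)\in\cdot)$. By (5.5), $\int e^{-|y|/2}\,d\nu_\varepsilon$ is bounded. So every subsequence has a further subsequence along which $\nu_\varepsilon$ converges vaguely to some $\nu$. By (5.4), $\nu$ gives uniformly bounded mass to unit intervals.

Along this subsequence we have
$$\varepsilon^{-1/2}\,\mathbb E\Psi_\varepsilon(X_l)\to\int\Psi\,d\nu. \tag{6.3}$$
To see this, use (2.6) to choose $\eta_\varepsilon\to0$ with $\varepsilon^{-1/2}\,\mathbb P(\operatorname{osc}(X_l)>\eta_\varepsilon)\to0$. The region $|y_\varepsilon|>A$ contributes at most $Ce^{-A/2}$. On $\{\operatorname{osc}(x)\le\eta_\varepsilon,\ |y_\varepsilon(x)|\le A\}$, the hypothesis gives $\Psi_\varepsilon(x)-\Psi(y_\varepsilon(x))\to0$ uniformly. Letting $A\to\infty$ proves (6.3).

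To identify $\nu$, fix $w\in\mathbb R$ and apply (6.3) to the particular functions
$$x\mapsto\sqrt\varepsilon\,f_{l,x}(z_\varepsilon+\sqrt\varepsilon\,w).$$
By (5.2), Theorem B and (2.3), they satisfy the hypotheses with limit $g_{\sigma^2}(w-y)$. By (4.4), the left side of (6.3) equals $f(z_\varepsilon+\sqrt\varepsilon w)$, which tends to $f(z)$.

Thus $\nu*g_{\sigma^2}\equiv f(z)$. The measure $\nu$ is tempered, and the Fourier transform of $g_{\sigma^2}$ is smooth and has no zeros. Hence $\nu=f(z)\,dy$. This holds for every subsequential limit, which proves the lemma. ∎

### 6.3 Part 1

By (6.1), $\mathbb E^{z_\varepsilon}\sup_{s\le a}|\Xi_\varepsilon(s)|\le C\sqrt a$. Also $\Xi_\varepsilon(bs)=\sqrt b\,\Xi_{b\varepsilon}(s)$. It therefore suffices to prove convergence on $[a,1]$ for each $a\in(0,1)$.

Let $m=k(a\varepsilon)$ and
$$\widetilde\Xi_\varepsilon(s)=\varepsilon^{-1/2}(M_{k(\varepsilon s)}-z_\varepsilon),\qquad a\le s\le1.$$
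This process is $\mathcal F_m$-measurable, and it equals $\Xi_\varepsilon$ almost surely under $\mathbb P^{z_\varepsilon}$. For bounded continuous $\Phi$ on $D[a,1]$,
$$\mathbb E^{z_\varepsilon}\Phi(\Xi_\varepsilon)=\frac{\varepsilon^{-1/2}\,\mathbb E\Psi_\varepsilon(X_l)}{f(z_\varepsilon)},\qquad\Psi_\varepsilon(x)=\mathbb E_{l,x}\big[\Phi(\widetilde\Xi_\varepsilon)\sqrt\varepsilon\,f_{m,X_m}(z_\varepsilon)\big].$$
By (6.2), $|\Psi_\varepsilon(x)|\le Ce^{-|y_\varepsilon(x)|}$.

Take an admissible sequence with limit $y$, and work under $\mathbb P_{l,x^\varepsilon}$. The martingale $(M_k/\sqrt\varepsilon)_{k\ge l}$ has increments bounded by $H\sqrt\varepsilon$. Uniformly in $k\ge l$,
$$\mathbb E|V(WX_k)-\sigma^2|\le\mathbb E\|D_k\|_\infty+\operatorname{osc}(x^\varepsilon)+|v\cdot x^\varepsilon-z|\to0.$$
So its predictable quadratic variation between times $l$ and $k(\varepsilon s)$ converges in $L^1$ to $\sigma^2(1-s)$.

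The martingale functional central limit theorem [8] states that martingales started at $0$, with uniformly vanishing increments and predictable quadratic variation at each time $u$ tending in probability to $\sigma^2u$, converge to $\sigma B$. Hence
$$\widetilde\Xi_\varepsilon\Rightarrow\big(y+\sigma B(1-s)\big)_{a\le s\le1}.$$

Moreover, $\operatorname{osc}(X_m)\to0$ and $M_m\to z$ in probability. By Theorem B and (2.3),
$$\sqrt\varepsilon\,f_{m,X_m}(z_\varepsilon)-g_{a\sigma^2}(\widetilde\Xi_\varepsilon(a))\to0$$
in probability, and both terms are bounded. It follows that
$$\Psi_\varepsilon(x^\varepsilon)\to\Psi(y):=\mathbb E\big[\Phi\big(y+\sigma B(1-\cdot)\big)\,g_{a\sigma^2}\big(y+\sigma B(1-a)\big)\big],$$
and $\Psi$ is continuous.

Apply Lemma 3 and substitute $u=y+\sigma B(1-a)$. This gives
$$\mathbb E^{z_\varepsilon}\Phi(\Xi_\varepsilon)\to\int g_{a\sigma^2}(u)\,\mathbb E\Phi\big(u+\sigma[B(1-\cdot)-B(1-a)]\big)\,du=\mathbb E\Phi\big(\sigma B|_{[a,1]}\big).$$
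The last equality holds because $s\mapsto B(1-s)-B(1-a)$ is a Brownian motion started from $0$ at time $a$. This proves part 1.

### 6.4 Part 2

Here $\delta_n\sim c_*^2\beta^{-1}n^{-\beta}$, and
$$M_{\lfloor nt\rfloor}-Z=\sqrt{\delta_n}\;\Xi_{\delta_n}\big(\delta_{\lfloor nt\rfloor}/\delta_n\big).$$
The argument of $\Xi_{\delta_n}$ tends to $t^{-\beta}$ locally uniformly on $(0,\infty)$. Since $uB(1/u)$ is a Brownian motion, part 1 gives (1.1) under $\mathbb P^z$ on compact subsets of $(0,\infty)$.

To treat $t$ near $0$, use $\delta_{\lfloor u\rfloor}\le Cu^{-\beta}$ for $u>0$, and apply (6.1) on dyadic intervals of $t$:
$$\mathbb E^z\sup_{t\le a}t^\beta n^{\beta/2}|M_{\lfloor nt\rfloor}-z|\le C\sum_{j\ge0}(2^{-j}a)^{\beta/2}\le Ca^{\beta/2}.$$
This extends the convergence to $D[0,\infty)$.

On $\{Z\in\{0,1\}\}$, Lemma 4 below gives $|M_k-Z|\le C(\omega)\delta_k$ for all $k$. The left side of (1.1) is then $O(n^{-\beta/2})$ uniformly in $t$, almost surely. ∎

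## 7. The endpoints

The following second-moment argument is known in various forms [3, 11, 14].

**Lemma 4.** *If $0<\delta_n<\infty$ for all $n$, then $|M_n-Z|=o(\delta_n)$ almost surely on $\{Z\in\{0,1\}\}$.*

**Proof.** Since $V(WX_k)\le M_k$, we have $\mathbb E[Z^2\mid\mathcal F_n]\le M_n^2+\delta_nM_n$. By Cauchy–Schwarz,
$$\mathbb P(Z>0\mid\mathcal F_n)\ge\frac{M_n}{M_n+\delta_n}.$$
On $\{Z=0\}$ the left side tends to $0$ by Lévy's zero–one law. The case $Z=1$ is symmetric. ∎

**Proof of Theorem D.** By symmetry, take $b=0$. Let $F=\{I_n=\mathbf 0\text{ for all large }n\}$ and $v_*=\min_iv_i$. Since $\sum r_n=\infty$, we have $F\subset\{Z=0\}$. We prove the reverse inclusion.

*The case $\gamma=1$.* Here $\delta_{n+1}\le Cr_n$ for large $n$. If $I_{n+1}\ne\mathbf 0$, then $M_{n+1}\ge v_*r_n\ge c\delta_{n+1}$. By Lemma 4, this happens only finitely often on $\{Z=0\}$.

*The case $\gamma<1$.* We use the identity
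$$\mathbb P(I_m=\mathbf 0\text{ for all }m>n\mid\mathcal F_n)=\prod_{m\ge n}\prod_i\Big(1-\frac{\Pi_m}{\Pi_n}(WX_n)(i)\Big). \tag{7.1}$$
For large $n$ we have $\Pi_m/\Pi_n\le e^{-c(m-n)m^{-\gamma}}$. Splitting the sum at $m=2n$ gives
$$\sum_{m\ge n}\Pi_m/\Pi_n\le Cn^\gamma\le C'/r_n.$$
Also $\sum_i(WX_n)(i)\le M_n/v_*$. Hence, for large $n$, (7.1) is bounded below by a positive constant on $\{M_n\le r_n\}$. By Lévy's zero–one law, almost surely on $F^c$ we have $M_n>r_n$ for all large $n$.

In view of Lemma 4, it remains to show that each event
$$E_k=\{Z=0\}\cap\{r_n<M_n\le\min(\delta_n,v_*/2)\text{ for all }n\ge k\}$$
is null. Here $\delta_n=\infty$ if $\gamma\le\frac12$.

The process $\sqrt{M_n}$ is a supermartingale. To quantify its drift, note that for $|h|\le M$ and $M>0$,
$$\sqrt{M+h}=\sqrt M+\frac h{2\sqrt M}-\frac{h^2}{2\sqrt M\,(\sqrt{M+h}+\sqrt M)^2}\le\sqrt M+\frac h{2\sqrt M}-\frac{h^2}{12M^{3/2}}.$$
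On $\{r_n<M_n\le v_*/2\}$ we have $|M_{n+1}-M_n|\le M_n$ and $V(WX_n)\ge v_*M_n/2$. On this event, therefore,
$$\mathbb E\big[\sqrt{M_{n+1}}\mid\mathcal F_n\big]\le\sqrt{M_n}-\frac{v_*}{24}\,\frac{r_n^2}{\sqrt{M_n}}.$$
Summing the drifts gives, for $n\ge k$,
$$\mathbb E\Big[1_{E_k}\sum_{m\ge n}\frac{r_m^2}{\sqrt{M_m}}\ \Big|\ \mathcal F_n\Big]\le C\sqrt{M_n}.$$

If $\gamma\le\frac12$, the sum is infinite on $E_k$, so $E_k$ is null.

If $\gamma>\frac12$, then on $E_k$ we have $M_m\le\delta_n$ for $m\ge n$, so the sum is at least $\sqrt{\delta_n}$. Thus
$$\mathbb P(E_k\mid\mathcal F_n)\le C\sqrt{M_n/\delta_n}.$$
Almost surely on $E_k$, the left side tends to $1$, while the right side tends to $0$ by Lemma 4. Again $E_k$ is null. This proves that $\{Z=0\}=F$ almost surely.

*The criterion.* We have $\mathbb P(I_{n+1}\ne\mathbf 0\mid\mathcal F_n)\ge M_n\ge\Pi_nM_0$. If $\sum\Pi_n=\infty$, the conditional Borel–Cantelli lemma shows that $F\cap\{M_0>0\}$ is null.

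If $\sum\Pi_n<\infty$, the product (7.1), which is valid for every $\gamma$, is positive on $\{X_n\in(0,1)^N\}$. By (2.7), $\mathbb P(F\mid0<M_0<1)>0$. ∎

## 8. The role of the hypothesis

**The range $\gamma\le1$ in Theorem A is sharp.** Suppose $\sum r_n<\infty$ and $X_0$ is deterministic. Then $\Pi_\infty>0$ and
$$\Pi_\infty M_0\le Z\le1-\Pi_\infty(1-M_0).$$
The law of $Z$ is compactly supported in $(0,1)$, so it has no real-analytic density there.

**The usual conditions $\sum r_n=\infty$ and $\sum r_n^2<\infty$ do not imply absolute continuity, even for monotone steps.** Take $X_0$ deterministic. Let $r_n=1/L_j$ on the $j$-th block of $L_j$ consecutive steps, where
$$L_1=2,\qquad n_j=L_1+\dots+L_j,\qquad L_{j+1}=2^{6Nn_j}.$$
Both conditions hold, and $\delta_{n_j}\le2/L_{j+1}$.

The variable $M_{n_j}$ takes at most $2^{Nn_j}$ values. By Chebyshev's inequality,
$$\mathbb P\big(|Z-M_{n_j}|>2^{-2Nn_j}\big)\le2^{1-2Nn_j}.$$
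So, outside an event of this probability, $Z$ lies in a deterministic set of Lebesgue measure at most $2^{1-Nn_j}$. By the Borel–Cantelli lemma, the law of $Z$ is singular.

Yet $\mathbb P(0<Z<1)>0$. Indeed, $V(WX_n)\le M_n(1-M_n)$ gives
$$\mathbb E[Z(1-Z)]\ge\mathbb E[M_0(1-M_0)]\prod_n(1-r_n^2)>0.$$
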